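# A short proof of Chen's theorem on the tautological ring of strata of differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that the tautological ring of a projectivized stratum of $k$-differentials is generated by the class $\eta$ of $\mathcal O(-1)$ if there is no pole of order $k$, and by the $\psi$ classes at the poles of order $k$ otherwise. His proof computes the $\kappa$ classes in closed form. We replace that computation by the recursion $k\kappa_j=\eta\kappa_{j-1}+\sum_i m_i\psi_i^j$, which follows from the projection formula alone. The recursion also holds when the zeros and poles collide, where the closed formulas fail.

## 1. The theorem and its earlier proof

We work over $\mathbb C$. Fix $k\ge 1$ and integers $\mu=(m_1,\dots,m_n)$ with $\sum m_i=k(2g-2)$ and $2g-2+n>0$. The projectivized stratum $\mathcal P^k(\mu)$ parameterizes smooth genus $g$ curves with distinct points $p_1,\dots,p_n$ and a meromorphic $k$-differential $\xi$, taken up to scale, with divisor $\sum m_ip_i$. It is a smooth Deligne–Mumford stack [BCGGM]. Let $P$ be this stratum or any one of its connected components.

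Let $\pi\colon\mathcal C\to P$ be the universal curve. Write $s_i$ for the marked sections, $S_i$ for their images and for the classes of these images, and $\omega=c_1(\omega_\pi)$. Let $L=\mathcal O(-1)$ be the line bundle on $P$ with fibre $\mathbb C\xi$. Put

$$\eta=c_1(L),\qquad \psi_i=s_i^*\omega,\qquad \kappa_j=\pi_*(\omega^{j+1}).$$

The *tautological ring* $R^*(P)$ is the $\mathbb Q$-algebra generated by these classes in the rational Chow ring or the rational cohomology ring of $P$. All arguments below apply to both. The other usual choices of generators give the same ring (Section 3).

**Theorem (Chen [C1, Theorem 1.1]).** *If $m_i\ne-k$ for all $i$, then $R^*(P)$ is generated by $\eta$. Otherwise $R^*(P)$ is generated by the $\psi_i$ with $m_i=-k$.*

### Previous work

Chen starts from the divisor relation (1) below, which he traces for $k=1$ to Eskin–Kontsevich–Zorich [EKZ, §3.4]. From it he deduces $\eta=(m_i+k)\psi_i$.

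The main step is to eliminate the $\kappa$ classes. In the arXiv version of [C1] this is an eight-line computation. It raises (1) to a power, expands, discards mixed terms because the sections are disjoint, evaluates all the self-intersections $\pi_*(S_i^h)$, substitutes $\eta=(m_i+k)\psi_i$, and resums by the binomial theorem. One term of that computation needs correcting; see Section 3.

Chen and Larson [CL, (1.2)] quote the outcome of [C1] in the form

$$\widetilde\kappa_j=(2g-2+n)(\eta/k)^j,$$

where $\widetilde\kappa_j$ are the Arbarello–Cornalba classes. The recent accounts [CL], [CY] and [CDGM] all refer to [C1] for the theorem. I have not seen the journal text of [C1], so my step-by-step comparison is with the arXiv text. Section 4 gives a comparison that applies to any derivation of the closed formulas.

### What is new

The theorem and relations (1) and (3) below are known, and I reprove the two relations in the known way. The contribution is the elimination of the $\kappa$ classes by the one-line recursion (2).

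This step uses (1) linearly. It involves no expansion or resummation, no product of two sections, no adjunction formula, and no relation between $\eta$ and $\psi_i$. Since it uses fewer hypotheses, it also proves a more general statement (Section 4).

Multiplying a divisor relation by a cotangent class and pushing forward is a standard device; see for instance the computation of $\kappa_1$ on $\overline{\mathcal M}_{1,1}$ in [BR]. Related degree-one computations on strata appear in [EKZ] and [C2].

## 2. Proof of the theorem

Evaluating differentials at points of the curve gives a map of line bundles

$$\pi^*L\longrightarrow\omega_\pi^{\otimes k}\Big(-\sum_i m_iS_i\Big).$$

It vanishes nowhere, because the divisor of $\xi$ is exactly $\sum m_ip_i$. Hence it is an isomorphism, and

$$k\omega=\pi^*\eta+\sum_i m_iS_i. \tag{1}$$

**Push forward.** For $j\ge1$, multiply (1) by $\omega^j$ and apply $\pi_*$. The projection formula gives $\pi_*(S_i\,\omega^j)=\pi_*s_{i*}(\psi_i^j)=\psi_i^j$ and $\pi_*(\pi^*\eta\cdot\omega^j)=\eta\kappa_{j-1}$. Therefore

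$$k\kappa_j=\eta\,\kappa_{j-1}+\sum_i m_i\psi_i^{\,j}. \tag{2}$$

Since $\kappa_0=2g-2$, induction on $j$ shows that $\eta,\psi_1,\dots,\psi_n$ generate $R^*(P)$.

**Pull back.** Apply $s_i^*$ to (1). The other sections miss $S_i$. The normal bundle of a section is the vertical tangent bundle along it, so $s_i^*S_i=-\psi_i$. Therefore

$$\eta=(m_i+k)\psi_i. \tag{3}$$

By (3), each $\psi_i$ with $m_i\neq-k$ is a rational multiple of $\eta$ and can be dropped from the generators. If some $m_i=-k$, then (3) gives $\eta=0$, so $\eta$ can be dropped as well. ∎

The proof is complete. Nothing in the remaining sections is used in it.

## 3. Other conventions and the closed formulas

**Arbarello–Cornalba classes.** Some authors define the tautological ring using $\widetilde\kappa_j=\pi_*(K^{j+1})$, where $K=\omega+\sum_i S_i$ [AC]. The same argument applies. Rewrite (1) as

$$kK=\pi^*\eta+\sum_i(m_i+k)S_i,$$

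multiply by $K^j$ with $j\geq 1$, and push forward. Since $s_i^*K=\psi_i-\psi_i=0$, we get $k\widetilde\kappa_j=\eta\widetilde\kappa_{j-1}$. As $\widetilde\kappa_0=2g-2+n$, this recovers Chen's formula

$$\widetilde\kappa_j=(2g-2+n)(\eta/k)^j. \tag{4}$$

So this convention also gives the ring generated by $\eta$ and the $\psi_i$.

**Hodge classes.** The $\lambda$ classes are the Chern classes of the Hodge bundle $\mathbb E=\pi_*\omega_\pi$. For a family of smooth curves, Mumford's formula [M, §5] reads

$$\operatorname{ch}(\mathbb E)=g+\sum_{l\ge1}\frac{B_{2l}}{(2l)!}\,\kappa_{2l-1},$$

where $B_{2l}$ are the Bernoulli numbers. Thus the $\lambda$ classes lie in $R^*(P)$. Since $\eta$ and the $\psi_i$ already generate $R^*(P)$, using the $\lambda$ classes with or instead of the $\kappa$ classes gives the same ring.

**A closed formula for $\kappa_j$.** Put $a_i=1+m_i/k$. Then

$$\kappa_j=\sum_i\big(a_i^{\,j+1}-1\big)\psi_i^{\,j}. \tag{5}$$

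For $j=0$ this says $2g-2=\sum m_i/k$. For the inductive step, divide (2) by $k$, use $\eta/k=a_i\psi_i$, and note that $a_i(a_i^j-1)+(a_i-1)=a_i^{j+1}-1$.

**A correction to the arXiv text.** Proposition 2.1(ii) of the arXiv version of [C1] states $\kappa_j=-\sum_i\psi_i^j$ in place of (5). The discrepancy comes from the $h=0$ term of the binomial expansion. That term vanishes because $\pi_*1=0$, but it is evaluated there by rules valid only for $h\geq1$. The theorem is unaffected, and the formula quoted in [CL] is correct.

As a check, take $k=1$ and $\mu=(1^{2g-2})$. Then (3) and (5) give $\kappa_1=(3g-3)\eta$. This agrees with the class $2\kappa_1-(6g-6)\eta$ of the divisor of differentials with a multiple zero, recalled in [C1, Example 2.2].

## 4. Colliding zeros and poles

The derivation of (2) never used that the sections are disjoint. It therefore proves the following.

**Proposition.** *Let $\pi\colon\mathcal C\to B$ be a smooth proper family of connected genus $g$ curves over a smooth variety or Deligne–Mumford stack. Let $s_1,\dots,s_n$ be arbitrary sections, which may meet. Suppose that $\omega_\pi^{\otimes k}(-\sum m_iS_i)\cong\pi^*L$ for a line bundle $L$ on $B$. Define $\eta,\psi_i,\kappa_j$ as in Section 1. Then (2) holds, and for all $j\geq0$,*

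$$k^{j+1}\kappa_j=\sum_i m_i\sum_{r=0}^{j}(k\psi_i)^r\,\eta^{\,j-r}.$$

*Proof.* The hypothesis gives (1), and the push-forward step of Section 2 gives (2) unchanged. Taking degrees on a fibre in (1) gives $k\kappa_0=\sum m_i$, which is the case $j=0$. Multiplying (2) by $k^j$ gives the inductive step. ∎

In this generality both closed formulas (4) and (5) are false.

**Example.** Let $X$ be a curve of genus $2$ with hyperelliptic involution $\iota$. Take the constant family $X\times X\to X$, with $S_1$ the diagonal and $S_2$ the graph of $\iota$. Let $k=1$ and $\mu=(1,1)$. Since $p+\iota(p)$ is a canonical divisor for every $p$, the bundle $\omega_\pi(-S_1-S_2)$ is trivial on every fibre, and so it is a pullback $\pi^*L$.

The two sections meet transversally at the six Weierstrass points. The intersection numbers are

$$\omega^2=0,\qquad \omega\cdot S_i=2,\qquad S_i^2=-2,\qquad S_1\cdot S_2=6.$$

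Hence $\deg\kappa_1=0$ and $\deg\psi_i=2$, while

$$\deg\eta=(\omega-S_1-S_2)\cdot S_1=-2,\qquad \deg\widetilde\kappa_1=(\omega+S_1+S_2)^2=16.$$

For $j=1$, the recursion (2) reads $0=(-2)\cdot2+2+2$, as it should. Formula (4) would give $16=-8$, and formula (5) would give $0=12$.

So any proof that eliminates the $\kappa$ classes by way of (4) or (5) needs information about how the sections meet, in addition to (1). The recursion eliminates them using only (1) and the projection formula.
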